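\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Xb}{\overline X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ST}{ST}

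\title[Components of real HKs of K3$^{[n]}$-type]{On the number of components of real hyperk\"ahler manifolds of K3$^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, the largest number of connected components of the real locus of a hyperk\"ahler manifold of K3$^{[n]}$-type, or equivalently of the fixed locus of an antisymplectic involution. Natural involutions of Hilbert schemes attain the maximum unless $n\equiv3\pmod 4$, in which case a moduli space of rank two sheaves has exactly one more component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a hyperk\"ahler (HK) manifold we mean a compact simply connected K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. Those which deform to the Hilbert scheme $S^{[n]}$ of a K3 surface, with $n\geq2$, are said to be of K3$^{[n]}$-type. A \textsl{real structure} is an antiholomorphic involution, and its fixed set is the \textsl{real locus}. In this paper we solve Harnack's problem for these manifolds: how many connected components can the real locus have? Hyperk\"ahler rotation turns real structures into holomorphic antisymplectic involutions and conversely (see \cite[Prop.~4.1]{BFGK}), so the question is equally one about the fixed loci of the latter.

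Define integers $h_c(n)$ by
\[
\sum_{n\geq0}h_c(n)q^n=\frac1{(1-q)^c(1-q^2)}.
\]

\begin{theorem}\label{ThmHarnack}
The fixed locus of a real structure, or of an antisymplectic involution, on a HK manifold of K3$^{[n]}$-type has at most
\[
\begin{cases}h_{10}(n)+1&\text{if }n\equiv3\pmod4,\\ h_{10}(n)&\text{otherwise}\end{cases}
\]
connected components. For every $n\geq2$, this bound is attained by a real projective manifold.
\end{theorem}

For $n=2,3,4,5,6$ the bound is $56$, $231$, $771$, $2232$, $5776$. It grows like $n^{10}/(2\cdot10!)$.

For K3 surfaces the answer is $10$, by the work of Kharlamov \cite{Kha} and Nikulin \cite{Nik79,Nik81}. In higher dimension, the general estimate available so far comes from the Smith--Thom inequality and grows faster than any polynomial in $n$. Billi, Fu, Grossi and Kharlamov \cite{BFGK} proved that this inequality is always strict. The cohomological actions of antisymplectic involutions are well understood \cite{Jou,CCC}, and Beauville \cite{Bea} computed the numerical invariants of the fixed surface when $n=2$. Much less was known about components. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} showed that there are one or two when the invariant lattice is $\langle2\rangle$. Empty fixed loci are the subject of \cite{Enr}, where twisted moduli spaces and induction on $n$ also appear.

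For symplectic involutions, the fixed locus can be found by deforming to a natural involution of $S^{[n]}$ \cite{KMO}. This is not possible here, and the next result shows that the answer can differ from the natural one.

\begin{theorem}\label{ThmTen}
Let $S$ be the K3 surface with transcendental lattice $\langle2\rangle^{\oplus2}$, and $j$ its non-symplectic involution acting trivially on $\NS(S)$. Let $v$ be a primitive Mukai vector with $v^2=2n-2>0$ and $\sigma\in\Stab^\dagger(S)$ a $v$-generic stability condition. Denote by $F$ the fixed locus of $j^*$ on $M_\sigma(v)$.
\begin{enumerate}
\item If $v$ has odd pairing with some algebraic class, then $F$ has $h_{10}(n)$ components.
\item Otherwise $n\equiv0$ or $3\pmod4$, and $F$ has $h_{10}(n)$, respectively $h_{10}(n)+1$, components. One of them has numerically trivial canonical class.
\end{enumerate}
\end{theorem}

Like \cite{FMOS}, we degenerate to singular symplectic varieties. In \S\ref{SecDeg} we attach to such a degeneration a graph whose components are those of the nearby fixed locus. It follows that degenerating and then resolving never loses components, which reduces Theorem~\ref{ThmHarnack} to a short list of lattices. For these we compare the graph with the fixed locus on a manifold of K3$^{[n-1]}$-type. This gives an exact recursion when the involution acts trivially on the discriminant group (Proposition~\ref{PropEvenRec}) and an inequality in the other case (Proposition~\ref{PropOddRec}).

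\subsection{Preliminaries}\label{SecPrelim}

We collect here the facts used throughout. Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$. A \textsl{root} is a vector of square $-2$, and $R_e$ is the reflection in a vector $e$. The following statement summarizes results of Beauville, Huybrechts, Markman and Verbitsky.

\begin{theorem}[{see \cite[\S\S1, 6, 9]{Mar11}, \cite[Prop.~4.1]{Deb}, and \cite[Thm.~12.3]{BM2}}]\label{ThmTorelli}
Let $X$ be of K3$^{[n]}$-type. Then $H^2(X,\Z)=v^\perp\subset\Lambda$ for a primitive vector $v$ of square $2n-2$, canonically up to $O(\Lambda)$, and all periods occur.
\begin{enumerate}
\item An isometry $H^2(X,\Z)\to H^2(X',\Z)$ is a parallel transport if and only if it preserves the orientation and extends to $\Lambda$.
\item If a parallel transport is a Hodge isometry, then $X$ and $X'$ are birational. If it also sends some K\"ahler class to a K\"ahler class, it comes from an isomorphism. Birational self-maps act faithfully on $H^2(X,\Z)$.
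\item If $e$ is primitive, $e^2<0$ and $R_e$ is a parallel transport, then $e^2=-2$ or $2-2n$.
\item For projective $X$, the movable cone is a chamber in the positive cone for a group generated by monodromy reflections. The mirrors are cut out by the algebraic roots of $v^\perp$ and the algebraic isotropic classes $f\in\Lambda$ with $(f,v)\in\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \textsl{type} is a pair $(g,v)$, where $v\in\Lambda$ is primitive of square $2n-2>0$ and $g$ is an involution of $\Lambda$ such that $gv=\pm v$ and $(v^\perp)^g$ has signature $(1,*)$. It is \textsl{even} if $gv=v$ and \textsl{odd} otherwise. We put
\[
M=\ker(g-1),\qquad N=\ker(g+1),\qquad T=N\cap v^\perp .
\]
\end{definition}

An antisymplectic involution $\iota$ of $X$ has a type, obtained by extending $\iota^*$ to $\Lambda$. For $n=2$ there is both an even and an odd extension. The manifold $X$ is projective, and the fixed locus $X^\iota$ is smooth and Lagrangian.

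The lattices $M$ and $N$ are $2$-elementary. For a primitive vector $x$ in one of them, $\dv(x)\in\{1,2\}$ denotes its divisibility \emph{in that eigenlattice}. It is $2$ exactly when $x$ is congruent modulo $2\Lambda$ to a vector of the other eigenlattice.

An indefinite even $2$-elementary lattice is determined by its signature, the length $a$ of its discriminant group and the parity $\delta$ of its discriminant form, and all isometries of that form lift \cite[Thms.~3.6.2, 3.6.3]{Nik79}. So $N$ determines $g$ up to conjugacy when $M$ is indefinite. A non-symplectic involution of a K3 surface whose invariant lattice has rank $r$ and invariants $(a,\delta)$ fixes a curve of genus $(22-r-a)/2$ and $(r-a)/2$ further rational curves. The exceptions are $(r,a,\delta)=(10,10,0)$, which is free, and $(10,8,0)$ \cite[Thm.~4.2.2]{Nik81}.

We also use Eichler's criterion \cite[Prop.~3.3]{GHS}: in an even lattice containing two orthogonal hyperbolic planes, a primitive vector $x$ is determined up to isometry by $x^2$ and the class of $x/\dv(x)$ in the discriminant group.

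\smallskip
\textbf{Notation:} $U$ is the hyperbolic plane, root lattices are negative definite, and $I_{p,q}=\langle1\rangle^{\oplus p}\oplus\langle-1\rangle^{\oplus q}$. We set
\[
T_d=I_{2,d}(2),\qquad N_d=I_{3,d}(2),\qquad N'_d=U\oplus T_d .
\]
For $0\leq d\leq9$, the lattice $T_d$ is the anti-invariant lattice of a K3 involution which fixes $10-d$ curves, all rational. We write $b_0$ for the number of connected components, and we often use the relation $h_c(n)=h_{c-1}(n)+h_c(n-1)$.

\section{Degenerations of antisymplectic involutions}\label{SecDeg}

In this section we show that $b_0(X^\iota)$ depends only on the type, and we compare its values on neighbouring types. A pair $(X,\iota)$ is \textsl{very general} if its period is orthogonal to no non-zero vector of $T$. Then $\iota^*$ is $1$ on $\NS(X)$ and $-1$ on $\NS(X)^\perp$, so every birational map between very general pairs is equivariant.

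\begin{proposition}\label{PropType}
Every type $(g,v)$ is the type of some $(X,\iota)$. The number $b(g,v)\coloneqq b_0(X^\iota)$ depends only on the $O(\Lambda)$-orbit of $(g,v)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the period domain of $T$. If $X$ has a very general period in $\Omega$, then it is projective and $g$ is a Hodge parallel transport fixing the ample classes. Existence follows from Theorem~\ref{ThmTorelli}.

Next, take two very general pairs with the same period. They are equivariantly birational. Crepant birational klt varieties have the same stringy Hodge--Deligne function $E_{\rm st}$ \cite{Bat}. Blowing up $X^\iota$ resolves $X/\iota$, and the exceptional divisor is a $\mathbb P^{n-1}$-bundle of log discrepancy $n/2$. Hence
\[
E_{\rm st}(X/\iota)=E^+(X)+(xy)^{n/2}E(X^\iota),
\]
where $E^\pm$ are the Hodge--Deligne polynomials of the two eigenspaces in cohomology. Let $C$ be a curve of genus $3$ with a free involution. Applying the same invariance to the smooth varieties $X$ and $(X\times C)/\iota$, we see that
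\[
E^+(X)+E^-(X)\quad\text{and}\quad E^+(X)E^+(C)+E^-(X)E^-(C)
\]
agree for the two pairs. As $E^+(C)\neq E^-(C)$, so does $E^+(X)$. Therefore $E(X^\iota)$ agrees too, and its constant term is $b_0(X^\iota)$.

The small deformations of any pair cover a neighbourhood of its period in $\Omega$, and they preserve $b_0(X^\iota)$. So $b_0$ is a well-defined locally constant function on an open subset of $\Omega$ which contains all very general points. This subset meets each of the two components of $\Omega$ in a connected set. Passing to the conjugate complex structure exchanges the two components and does not change $X^\iota$.
\end{proof}

\subsection{The graph of a contraction}

Let $\pi\colon X\to\Xb$ be a birational contraction onto a normal projective variety. It is an isomorphism over the smooth locus $X^\circ$ of $\Xb$. By \cite{Kal}, $\Xb$ has finitely many symplectic leaves, and the fibres of $\pi$ over a leaf of dimension $2l$ have dimension at most $n-l$. The fixed locus of an antisymplectic involution of $\Xb$ meets such a leaf in pure dimension $l$, if at all.

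\begin{lemma}\label{LemContracted}
Suppose that $\iota$ acts on both $X$ and $\Xb$, and let $F$ be a component of $X^\iota$ disjoint from $X^\circ$. Then $F$ dominates a component of the fixed locus of some leaf, and the general fibre of $\pi|_F$ is a union of irreducible components of a fibre of $\pi$. Moreover, $F$ is uniruled.
\end{lemma}

\begin{proof}
Let $2l<2n$ be the dimension of the leaf containing the generic point of $\pi(F)$. We have $n=\dim F\leq l+(n-l)$, so both dimension estimates are equalities. The last claim holds because the fibres of $\pi$ are rationally chain connected \cite{HM}.
\end{proof}

Suppose that $\Xb$ has $A_1$-singularities along its leaves of codimension two. Near a fixed point of such a leaf, $\Xb$ is $\{z_1^2+z_2^2+z_3^2=0\}\times\C^{2n-2}$, and the involution acts on $z$ with signs $(+,+,-)$ or $(-,-,-)$. In the first case the fixed locus has two branches, crossing along the leaf. In the second case it lies inside the leaf. The exceptional $\mathbb P^1$ is pointwise fixed in the second case only.

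\begin{definition}
The \textsl{vertices} of $(\Xb,\iota)$ are the components of $(X^\circ)^\iota$. The \textsl{edges} are the components with signs $(+,+,-)$ of the fixed loci of the leaves of codimension two. An edge joins the vertices which contain its two branches. We call the resulting finite graph $\Gamma$. A \textsl{loop} is an edge whose two ends coincide.
\end{definition}

The smoothing in the next proposition is a version of the one in \cite[\S2]{FMOS}.

\begin{proposition}\label{PropGraph}
Assume that $\pi^*H^2(\Xb,\Q)=e^\perp$ for some $e\in\NS(X)$, and that $R_e$ is not induced by a birational self-map of $X$. Let $\iota$ be an antisymplectic involution of $\Xb$, and $(g,v)$ a type with $g=\iota^*$ on $e^\perp$ and $ge=-e$. Then $b(g,v)$ is at most the number of vertices. If the singularities in codimension two are $A_1$, then $b(g,v)=b_0(\Gamma)$.
\end{proposition}

The assumption on $R_e$ is automatic for a divisorial contraction, since $R_e$ then negates an effective class.

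\begin{proof}
\textbf{Step 1:} \emph{the smoothing.} Deform $X$ over a small disc $\Delta$ in the period domain of $T$ which is not contained in $e^\perp$. Let $\cX\to\Delta$ be the family. The pull-back $L$ of an invariant ample line bundle on $\Xb$ extends to $\cX$. By Kawamata--Viehweg vanishing, so do the sections of its powers. We obtain a contraction $\cX\to\overline\cX$ onto a flat projective family with central fibre $\Xb$. It is an isomorphism over $s\neq0$: a contracted curve would specialize to a cycle with class proportional to $e$, whereas $e$ is not algebraic on $X_s$. So $L$ is ample on $X_s$, and $g$ is induced by an involution $\iota_s$.

The graphs of the $\iota_s$ are isolated points in the fibres of a relative Hilbert scheme, which is proper over $\Delta$. Hence the $\iota_s$ define a bimeromorphic involution of $\cX$. It is an isomorphism in codimension one because $K_{\cX}$ is trivial, and it preserves $L$. It therefore acts regularly on $\overline\cX$. Its restriction to $\Xb$ and $\iota$ are birational self-maps of $X$ with the same action on $e^\perp$. By the assumption on $R_e$ they coincide.

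\textbf{Step 2:} \emph{the fixed locus.} After a base change, monodromy does not permute the components $F_s$ of $X_s^{\iota}$. The limit of $F_s$ has pure dimension $n$, so it is a non-empty union of closures of vertices. The relative fixed locus is smooth over $\Delta$ along $X^\circ$. Thus each vertex occurs in exactly one limit, which proves the inequality.

Near a point of an edge, the equivariant Morse lemma puts $\overline\cX$ in the form
\begin{equation}\label{EqLocal}
z_1^2+z_2^2+z_3^2=\varphi(y,s),\qquad\varphi(y,0)=0,
\end{equation}
with $\iota$ linear. The fixed locus is $z_1^2+z_2^2=\varphi(y^+,s)$, where $y^+$ are the invariant coordinates. It is connected for each small $s$. So adjacent vertices occur in the same limit.

Conversely, cut $\overline\cX$ by $n-1$ general hyperplanes. The section of a general $F_s$ is a connected curve, hence so is its limit. This limit avoids the fixed points on leaves of codimension at least four, which form a set of dimension at most $n-2$. It meets every vertex in the limit of $F_s$, and it can pass from one to another only through an edge. So these vertices lie in one component of $\Gamma$.
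\end{proof}

\begin{corollary}\label{CorMonotone}
Let $(g,v)$ be a type. Let $H$ be either
\begin{enumerate}
\item the span of a root of $T$, or
\item the span of $v$ and an isotropic $f\in N$ with $(f,v)\in\{1,2\}$, the type being odd.
\end{enumerate}
Let $g'$ be $1$ on $H$ and $g$ on $H^\perp$. Then $(g',v)$ is a type, the rank of $T$ drops by one, and $b(g,v)\leq b(g',v)$. In the second case $(g',v)$ is even.
\end{corollary}

\begin{proof}
The lattice $H$ is $2$-elementary, so $g'$ is integral. Let $e$ span $H\cap v^\perp$, and take a very general pair $(X,\iota)$ of type $(g',v)$. By Theorem~\ref{ThmTorelli}(4), we may change the marking by reflections, which commute with $g'$, so that $e^\perp$ supports a facet of the movable cone. On a suitable birational model, a general rational point of this facet is nef. It defines a contraction to which Proposition~\ref{PropGraph} applies. The vertices are open subsets of distinct components of $X^\iota$.
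\end{proof}

\subsection{Hilbert schemes}

Put $\beta_c(n)=\sum\binom ck$, where the sum runs over $0\leq k\leq n$ with $k\equiv n\pmod2$.

\begin{lemma}\label{LemHilb}
Suppose that the eigenlattice containing $v$ also contains an isotropic $f$ with $(f,v)=1$. Then the restriction of $g$ to $\langle v,f\rangle^\perp$ comes from a non-symplectic involution of a K3 surface. If it fixes $c$ curves, then $b(g,v)=h_c(n)$ for an even type and $b(g,v)=\beta_c(n)$ for an odd type.
\end{lemma}

\begin{proof}
We have $\langle v,f\rangle\simeq U$, so the Torelli theorem provides the surface $(S,j)$. Let $C_1,\dots,C_c$ be the fixed curves. The even type is that of the natural involution of $S^{[n]}$.

The fibres of the Hilbert--Chow map are products of punctual Hilbert schemes, which are irreducible \cite{EL}. No fibre of positive dimension is pointwise fixed, because $j$ either moves a given multiple point or moves a general tangent direction at it. By Lemma~\ref{LemContracted}, the fixed components are the closures of the vertices. An invariant reduced subscheme consists of $k_i$ points on each $C_i$ and $l$ free orbits. So the vertices correspond to the solutions of $\sum k_i+2l=n$, and there are $h_c(n)$ of them.

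For the odd type, apply Proposition~\ref{PropGraph} to the Hilbert--Chow map. An edge consists of cycles with one double point, lying on some $C_i$. Along its two branches, this point splits into two points of $C_i$ or into a free orbit. Hence the components of $\Gamma$ correspond to the possible vectors $(k_i\bmod2)_i$, and there are $\beta_c(n)$ of them.
\end{proof}

\subsection{The wall of a root}\label{SecWall}

Let $(g,v)$ be a type with $\rk T\leq19$, and let $u$ satisfy
\begin{equation}\label{EqRoot}
u\in M\cap v^\perp,\qquad u^2=-2,\qquad v-u\notin2\Lambda.\tag{$\ast$}
\end{equation}
Then $H=\Z v\oplus\Z u$ is primitive. Put $g_u=R_ug$, and give $\Lambda$ a very general period in $T$. Its algebraic part is indefinite of rank at least five, hence isotropic by Meyer's theorem. So $\Lambda$ is the Mukai lattice of a twisted K3 surface $(S,\alpha)$; see \cite[Lem.~2.6]{Huy} and \cite[\S2]{DMP}.

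Choose $\sigma_0\in\Stab^\dagger(S,\alpha)$ with central charge $(v-\varepsilon u+iy,-)$. Here $\varepsilon>0$ is small and general, and $y$ is a very general positive vector in the real span of the algebraic classes orthogonal to $H$. A $\sigma_0$-stable object of phase $0$ has class $pv+qu$ with $q^2\leq p^2(n-1)+1$ and $pv^2+2\varepsilon q>0$. So either $p\geq1$, or it is the unique stable spherical object $B$ of class $u$. Take a generic $\sigma$ near $\sigma_0$ for which $u$ has smaller phase than $v$, and set
\[
X=M_\sigma(v),\qquad X'=M_\sigma(v-u).
\]
An object $E$ of $X$ or $X'$ has exactly one $\sigma_0$-stable factor $E_0$ other than $B$, and $\sigma$-stability means that $\Hom(E,B)=0$. Thus these objects are the extensions
\begin{equation}\label{EqExt}
0\to K^\vee\otimes B\to E\to E_0\to0,\qquad K\subset W\coloneqq\Ext^1(E_0,B).
\end{equation}
If $E_0$ has class $v-ku$, then $\dim W=2k$, and $K$ has dimension $k$ for $X$ and $k-1$ for $X'$.

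By \cite[Thm.~1.4]{BM1}, the wall defines contractions $X\to\Xb$ and $X'\to\Xb{}'$ of exactly the curves of S-equivalent objects. Their leaves are the spaces $Y_k$ of $\sigma_0$-stable objects of class $v-ku$, of dimension $2n-2k^2$. The fibres over $Y_k$ are
\[
\Gr(k,W)\ \text{ in }X\quad(k\geq0),\qquad\Gr(k-1,W)\ \text{ in }X'\quad(k\geq1).
\]
This is the Brill--Noether stratification of Markman \cite{Mar01}.

The second contraction is small or trivial. The first has $A_1$-singularities along $Y_1$. Its exceptional divisor is irreducible, and is the zero set of the determinant of $\RHom(B,-)$. Since $u$ is primitive, this divisor has class $\pm u$, and
\begin{equation}\label{EqH1}
H_1(X^\circ,\Z)=0 .
\end{equation}
The manifold $X$ carries an involution of type $(g,v)$, which descends to $\Xb$. Proposition~\ref{PropGraph} gives
\begin{equation}\label{EqWall}
b(g_u,v)=b_0(\Gamma).
\end{equation}

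\section{Involutions of even type}\label{SecEven}

Here we prove Theorem~\ref{ThmTen}, and then the upper bound for even types. Until \S\ref{SecEvenBound}, $S$ is a K3 surface with a non-symplectic involution $j$ which acts trivially on $\NS(S)$, and whose fixed curves $C_1,\dots,C_c$ ($c\geq1$) are rational. We take $g=j^*$, so that $M$ is the algebraic Mukai lattice.

The functor $j^*$ fixes the geometric stability conditions and all central charges, so it acts trivially on $\Stab^\dagger(S)$. It therefore induces the involution $\iota$ on each $M_\sigma(v)$. In this section we also allow $n=1$, where $M_\sigma(v)$ is a K3 surface and $b(g,v)$ is its number of fixed curves.

\subsection{Linearized objects}

An invariant stable object has exactly two linearizations \cite{Plo}. They form an \'etale double cover $\widetilde F\to X^\iota$, whose deck transformation we write as $E\mapsto E^-$. The derived restriction of a linearized object to $C_i$ splits into two eigen-complexes, and we set
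\[
\tau(E)=\bigl(\ch(E|_{C_i})_+-\ch(E|_{C_i})_-\bigr)_i\in\bigoplus_iH^*(C_i,\Z).
\]
This is locally constant on $\widetilde F$, and $\tau(E^-)=-\tau(E)$. So each component of $X^\iota$ has a \textsl{label} $\pm\tau$.

By the holomorphic Lefschetz formula, the trace of $j$ on $\RHom(E,E')$ is bilinear in $\tau(E)$ and $\tau(E')$. The same formula holds in families. We write $\RHom^+$ for the invariant part. The next lemma adapts Mukai's connectedness argument, in the form given in \cite{Mar02} and \cite[Thm.~4.1]{KLS}.

\begin{lemma}\label{LemLabels}
\begin{enumerate}
\item A non-zero label is carried by at most one component.
\item If $n$ is even, at most one component has label $0$. If $n$ is odd, $\widetilde F$ is connected over each component of label $0$.
\item A component of label $0$ has numerically trivial canonical class, and exists only if $\dv(v)=2$.
\item If $n=1$, a component with non-zero label is rational.
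\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a component of $\widetilde F$, with universal object $\cE$. Let $E\in\widetilde F$ satisfy $\tau(E)=\tau(Y)$, and consider the class $\xi=-\RHom^+(E,\cE)$ on $Y$. The invariant parts of $\Ext^i(E,E)$ have dimensions $1,n,0$ for $i=0,1,2$. Hence $\xi$ has rank $n-1$. In particular $c_n(\xi)$ is unchanged by tensoring with a line bundle, and is well defined in rational cohomology even if $\cE$ is twisted.

Away from the points $E$ and $E^-$, stability shows that $\xi$ is a vector bundle. Near $E$, the complex is $\mathcal O\to\mathcal O^{\oplus n}$, and its entries are local coordinates because the Kodaira--Spencer map is an isomorphism. Near $E^-$ it has the dual form, by Serre duality. Therefore
\[
\int_Yc_n(\xi)=\mathbf 1_Y(E)+(-1)^n\,\mathbf 1_Y(E^-).
\]
The left-hand side depends on $E$ only through $v$ and $\tau(E)$. We evaluate it first at a point $E\in Y$.

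If $\tau(Y)\neq0$, its value is $1$, so every $E$ with this $\tau$ lies on $Y$. If $\tau(Y)=0$ and $n$ is even, its value is positive, so every $E$ with $\tau(E)=0$ lies on $Y\cup Y^-$. If $\tau(Y)=0$, $n$ is odd and $Y\neq Y^-$, we get $1$ for $E\in Y$ and $-1$ for $E\in Y^-$, which is absurd. This proves (1) and (2).

The degree two part of $\ch\RHom^+(\cE,\cE)-\ch\RHom^-(\cE,\cE)$ is $-2c_1(Y)$. As $H^1(C_i)=0$, each term of this degree in the Lefschetz formula has $\tau(Y)$ as a factor. This gives the first half of (3). If $\tau(E)=0$, then $\chi(E,E')=2\chi^+(E,E')$ for every linearized $E'$. Line bundles and fixed points can be linearized, and their classes generate $M$. So $\dv(v)=2$.

In the situation of (4), the first Chern class of $-\RHom^+(\cE_1,\cE_2)$ on $Y\times Y$ is the diagonal. It has no component in $H^1\otimes H^1$, since $S$ and the $C_i$ have no odd cohomology.
\end{proof}

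To follow the double cover through a smoothing, we need a topological description of it. Let $(X,\iota)$ be any pair of even type, so that $H_2(X,\Z)=\Lambda/\Z v$. Given a closed path $\ell$ in $X^\iota$, choose a $2$-chain $D$ in $X$ with boundary $\ell$. Lift the anti-invariant class $[D-\iota D]$ to some $w\in\Lambda$. Then
\begin{equation}\label{EqKappa}
w+gw=kv,\qquad k\in\Z,
\end{equation}
and $\kappa(\ell)\coloneqq k\bmod2$ is independent of the choices. Let $\nu(X,\iota)$ be the number of components of $X^\iota$ on which $\kappa\neq0$.

\begin{lemma}\label{LemKappa}
Let $n\geq2$. For $X=M_\sigma(v)$, the monodromy of $\widetilde F\to X^\iota$ is $\kappa$. Moreover, $\nu$ takes the same value $\nu(g,v)$ on all pairs of type $(g,v)$.
\end{lemma}

\begin{proof}
Let $\mathfrak X\to X$ be the $\C^*$-gerbe of stable objects. Determinant line bundles identify $H^2(\mathfrak X,\Z)$ equivariantly with $\Lambda$. Dually $H_2(\mathfrak X,\Z)=\Lambda$, and $H_2(B\C^*,\Z)$ is generated by $v$.

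Take for $D$ a disc, and lift it to a family $\cE$. Choose an isomorphism $\phi\colon j^*\cE\to\cE$ along $\ell$. Gluing $\cE$ to $j^*\cE$ by $\phi$ gives a lift $w$ of $[D-\iota D]$. Then $-gw$ is represented by the same two families, glued by $(j^*\phi)^{-1}$. So $k$ is, up to sign, the winding number of the function $\lambda=\phi\circ j^*\phi\colon\ell\to\C^*$. The two linearizations are $\pm\phi/\sqrt\lambda$, which proves the first claim.

The number $\nu$ is topological. By the proof of Proposition~\ref{PropType}, it is enough to show that it is preserved by a flop between very general pairs. Both sides of the flop are moduli spaces $M_\sigma(v)$ \cite[Thm.~1.2]{BM2}. A component with $\kappa\neq0$ has connected double cover, so its label is $0$ and it is not uniruled. By Lemma~\ref{LemContracted}, it meets the open set common to the two sides. The complement of this set has codimension at least two, so $\kappa$ can be computed with paths and chains inside it.
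\end{proof}

\subsection{The recursion}

\begin{proposition}\label{PropEvenRec}
Let $n\geq2$, and let $u$ satisfy \eqref{EqRoot} and $\dv(u)=1$. In the notation of \S\ref{SecWall}, let $z$ be the number of components of $X'^{\,\iota}$ with label $0$. Then
\[
b(g_u,v)=b(g,v)-b(g,v-u)+z .
\]
Moreover, the smoothing $X_s$ of $\Xb$ has the following properties.
\begin{enumerate}
\item If $\dv(v)=2$, then $z=0$ and $\nu(X_s,\iota_s)=\nu(X,\iota)$.
\item If $\dv(v)=1$ and $z>0$, then $\nu(X_s,\iota_s)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{vertices and edges.} Linearize $B$. Over a fixed point $E_0\in Y_k$, a linearization of $E_0$ makes $j$ act on $W$, and this gives the action on the Grassmannians. By Lemma~\ref{LemContracted}, the components of $X^\iota$ correspond to the vertices, together with those components of the $Y_k^\iota$, $k\geq1$, along which $j$ is scalar on $W$. In the same way, the components of $X'^{\,\iota}$ correspond to all components of $Y_1^\iota$, together with the scalar components of the $Y_k^\iota$, $k\geq2$. The edges are the non-scalar components of $Y_1^\iota$. Hence
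\[
b(g,v)-b(g,v-u)=\#\{\text{vertices}\}-\#\{\text{edges}\}=b_0(\Gamma)-b_1(\Gamma).
\]
By \eqref{EqWall}, the formula amounts to $b_1(\Gamma)=z$.

\textbf{Step 2:} \emph{cycles of $\Gamma$.} Vertices and edges inherit labels from $X$ and $X'$. Put $\theta=\tau(B)$. It is non-zero by the parity argument of Lemma~\ref{LemLabels}(3), because $\dv(u)=1$. Over a point $E_0$ of an edge, the two fixed points of $X$ are equivariant extensions of $E_0$ by $B$ and by $B^-$. So an edge labelled $\pm\tau'$ has ends labelled $\pm(\tau'+\theta)$ and $\pm(\tau'-\theta)$. By Lemma~\ref{LemLabels}(1), it is a loop if and only if $\tau'=0$.

Let $E$ lie on a component of $X'^{\,\iota}$ which is not an edge. The trace of $j$ on $\RHom(B,B)$ is $0$, so by \eqref{EqExt} its trace on $\RHom(E,B)$ is $\pm2k\neq0$ for general $E$. Thus the label is non-zero, and $\Gamma$ has exactly $z$ loops.

Suppose that $\Gamma$ has a cycle of length at least two. Its edges have distinct non-zero labels. At a vertex labelled $\pm\tau$, the two edges of the cycle must then be labelled $\pm(\tau+\theta)$ and $\pm(\tau-\theta)$. The neighbouring vertices are labelled $\pm(\tau+2\theta)$ and $\pm(\tau-2\theta)$. For any Euclidean norm, one of these is longer than $\tau$. This cannot hold at every vertex of the cycle. So $b_1(\Gamma)=z$.

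\textbf{Step 3:} \emph{trees.} Let $F_s\subset X_s^\iota$ correspond to a component of $\Gamma$ which is a tree. We claim that $\kappa$ vanishes on $F_s$ if and only if it vanishes on every vertex of the tree.

By \eqref{EqH1}, a closed path in a vertex bounds a chain in $X^\circ$. Compact subsets of $X^\circ$ can be transported equivariantly to $X_s$. The resulting class $w$ is orthogonal to $u$, so $g_uw=gw$, and the value of $\kappa$ does not change.

It remains to see that such paths generate $H_1(F_s,\Z)$. By the Lefschetz theorem, this group is generated by closed paths on the curve section used in Proposition~\ref{PropGraph}. That curve specializes to a nodal curve whose nodes lie on edges. So each path consists of pieces coming from the vertices and of short arcs, each of which crosses from one branch to the other in a chart \eqref{EqLocal}. Since an edge is connected, we can slide all the arcs belonging to it to the same place. In a tree they then cancel in pairs, and the claim follows.

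Now assume $\dv(v)=2$. Then $\dv(v-u)=1$, so $z=0$ and $\Gamma$ is a forest. Components of $X^\iota$ with $\kappa\neq0$ are not uniruled, so they are vertices, of label $0$. An edge at such a vertex has label $\pm\theta$. There is at most one such edge, and its other end has label $\pm2\theta$. So no tree contains two vertices with $\kappa\neq0$, and (1) follows.

\textbf{Step 4:} \emph{loops.} Assume $\dv(v)=1$ and $z>0$, so that $\dv(v-u)=2$. All vertices have non-zero label, hence $\kappa$ vanishes on the components of $X^\iota_s$ given by trees. The loops are all attached to the one vertex labelled $\pm\theta$. We must show that $\kappa\neq0$ on the corresponding $F_s$.

Take a chart \eqref{EqLocal} centred on a loop. The slice $y=0$ of $\cX$ is a smooth family of surfaces, deforming the resolved quadric cone to a Milnor fibre $T^*S^2$. On the latter, $\iota_s$ is induced by a reflection of $S^2$. Let $D_0$ be the cotangent disc at a point of the equator. It is invariant, and its intersection number with the exceptional curve is $\pm1$.

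The fixed diameter of $D_0$ has its ends on the two branches. Close it up to a path $\ell$ through the vertex. By \eqref{EqH1}, $\ell$ bounds the sum $D$ of one half of $D_0$ and a chain coming from $X^\circ$. Then $D-\iota D$ is the sum of $D_0$ and a chain coming from $X^\circ$, so $(w,u)=\pm1$. Equation \eqref{EqKappa} for $g_u$ now reads
\[
w+gw=kv\mp u .
\]
The left-hand side pairs evenly with $M$, whereas $\dv(u)=1$. So $k$ is odd.
\end{proof}

\begin{proposition}\label{PropCount}
Let $(g,v)$ be an even type with $T\simeq T_d$, where $d=0$ or $1$, and put $c=10-d$. If $\dv(v)=1$, then $b(g,v)=h_c(n)$. If $\dv(v)=2$, then $\nu(g,v)=1$ and
\[
b(g,v)=h_c(n)+\epsilon_n,
\]
where $\epsilon_n$ is $1$ for odd $n$ and $0$ for even $n$.
\end{proposition}

\begin{proof}
The lattice $M$ has $U^{\oplus2}\oplus E_8$ as a direct summand. If $\dv(v)=1$, Eichler's criterion and Lemma~\ref{LemHilb} give the result. It also holds for $n=1$, where the invariant lattice of $M_\sigma(v)$ is isometric to $\NS(S)$.

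Let $\dv(v)=2$. By Eichler's criterion, $v$ is orthogonal to a summand $E_8$. A root $u$ of this summand satisfies \eqref{EqRoot} and $\dv(u)=1$. The anti-invariant lattice of $g_u$ is $T_d\oplus\Z u=T_{d+1}$, and Proposition~\ref{PropEvenRec}(1) gives
\begin{equation}\label{EqUp}
b(g,v)=b(g_u,v)+h_c(n-1),\qquad\nu(g,v)=\nu(g_u,v).
\end{equation}
Since $v$ still has divisibility $2$ for $g_u$, this reduces the case $d=0$ to the case $d=1$.

For $d=1$ we argue by induction on $n$. We also prove that, for every generic $\sigma$, exactly one fixed component of $M_\sigma(v)$ has label $0$. For $n\geq2$ this follows from $\nu=1$, by Lemmas~\ref{LemLabels}(2) and~\ref{LemKappa}.

For $n=1$, the invariant lattice $(M\cap v^\perp)/\Z v$ has rank $19$ and determinant $\pm2$. So the fixed locus consists of nine rational curves and one elliptic curve, and $b=10=h_9(1)+1$. By Lemma~\ref{LemLabels}(3) and (4), the elliptic curve is the only component with label $0$.

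Let $n\geq2$. We have $v\equiv x\pmod{2\Lambda}$ for some $x=(x_1,x_2,x_3,0)\in T_1\subset T_2$, with $x\notin2T_2$. Among the roots
\[
(0,0,1,0),\qquad(1,0,1,1),\qquad(0,1,1,1)
\]
of $T_2$, choose $u'$ such that $(u',x)/2$ is odd and $u'\not\equiv x\pmod 2$. If $x_3$ is even, one of the last two works. If $x_3$ is odd, the first works unless it is congruent to $x$, and then the second does.

Put $g'=R_{u'}g_u$. Its anti-invariant lattice $T'$ is isometric to $T_1$, and $T_2=T'\oplus\Z u'$. Hence $u'$ has divisibility $1$ for $g'$. The class $v-u'$ is congruent modulo $2\Lambda$ to an element of $T'\setminus2T'$. So \eqref{EqRoot} holds for $(g',v,u')$, the vector $v-u'$ has divisibility $2$, and $v$ has divisibility $1$.

Apply Proposition~\ref{PropEvenRec} to $(g',v,u')$. By induction $z=1$. We get $\nu(g_u,v)=1$ and
\[
b(g_u,v)=h_9(n)-\bigl(h_9(n-1)+\epsilon_{n-1}\bigr)+1=h_8(n)+\epsilon_n .
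\]
Together with \eqref{EqUp}, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTen}]
Here $M=U^{\oplus2}\oplus E_8^{\oplus2}\oplus\Z r_1\oplus\Z r_2$, with $r_i^2=-2$. A primitive vector of divisibility $2$ is congruent modulo $2M$ to $r_1$, $r_2$ or $r_1+r_2$. Its square is then $6$ or $4$ modulo $8$, so $n\equiv0$ or $3\pmod4$. The rest is Proposition~\ref{PropCount} with $d=0$, together with Lemmas~\ref{LemLabels}(3) and~\ref{LemKappa}.
\end{proof}

\subsection{The bound for even types}\label{SecEvenBound}

One lattice needs a separate argument. The corresponding involutions turn out to be free, so they belong to the classification problem treated in \cite{Enr}. We give a direct proof.

\begin{lemma}\label{LemFree}
For an even type with $T\simeq U(2)^{\oplus2}\oplus E_8(2)$, we have $b(g,v)=0$.
\end{lemma}

\begin{proof}
In this case $M\simeq T$, so $n$ is odd. By Eichler's criterion for $M(\frac12)$, there is an isotropic $f\in M$ with $(f,v)=2$. Then $M=H\oplus U(2)\oplus E_8(2)$, where $H=\langle v,f\rangle$.

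Choose a very general period. As in \cite[\S4.3]{DMP}, we can identify $\Lambda$ with the Mukai lattice of a twisted K3 surface $(S,\alpha)$ in such a way that $-f$ is the class of a point. Then $v$ has rank two, and $H$ defines the Uhlenbeck contraction of the moduli space $X$ of twisted sheaves \cite[\S8]{BM2}. All twisted sheaves have even rank. So the sheaves in $X$ are slope-stable, and the fibres of the contraction are products of punctual Quot schemes. These are irreducible of positive dimension \cite{EL}.

By \cite{HS} (see \cite[\S2]{BM2}), $g$ lifts to an autoequivalence preserving $\Stab^\dagger$. After composing with a deck transformation, it acts trivially there. It then permutes the skyscraper sheaves, so it is an automorphism $j$ of $S$ followed by a twist by a line bundle. The invariant lattice of $j$ in $f^\perp/\Z f$ is $U(2)\oplus E_8(2)$, so $j$ is free. Thus $\iota$ freely permutes the factors of any invariant fibre. By Lemma~\ref{LemContracted}, every component of $X^\iota$ gives a vertex.

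It remains to show that $\Gamma$ is empty. Let $g^-$ be $-1$ on $H$ and $g$ on $H^\perp$, so that $b_0(\Gamma)=b(g^-,v)$. The eigenlattices of $g^-$ are $U(2)\oplus E_8(2)$ and $U^{\oplus2}\oplus U(2)\oplus E_8(2)$. The splitting of $M$ shows that $v$ is not congruent modulo $2\Lambda$ to a vector of the first, so it has divisibility $1$ in the second. Eichler's criterion and Lemma~\ref{LemHilb} give $b(g^-,v)=\beta_0(n)=0$.
\end{proof}

We will use strong approximation in the following form.

\begin{theorem}[{\cite[Ch.~9, Thm.~1.5]{Cas}}]\label{ThmApprox}
Let $L$ be an indefinite lattice of rank at least four, and let $m\neq0$. If $x^2=m$ is solvable in $L\otimes\Z_p$ for every prime $p$, then it is solvable in $L$. The solution can be chosen arbitrarily close to given local solutions at finitely many primes.
\end{theorem}

Recall that, for odd $p$, a unimodular $\Z_p$-lattice of rank at least three contains $U$. An even unimodular $\Z_2$-lattice represents $-2$ if it is non-zero, and contains $U$ if its rank exceeds two.

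\begin{proposition}\label{PropEvenBound}
The bound of Theorem~\ref{ThmHarnack} holds for every even type.
\end{proposition}

\begin{proof}
By Corollary~\ref{CorMonotone}, we may assume that $T$ has no roots. Suppose that $a<\rk T$. Then either $T\simeq U\oplus\langle2\rangle$, or $\rk T\geq4$ and $T\otimes\Z_2$ has a unimodular summand. In both cases $T$ has a root, by Theorem~\ref{ThmApprox} in the second. So $a=\rk T\leq12$, and $T(\frac12)$ is unimodular without vectors of square $-1$. This leaves
\[
T_0,\qquad U(2)^{\oplus2},\qquad U(2)^{\oplus2}\oplus E_8(2).
\]
The first and the last are covered by Theorem~\ref{ThmTen} and Lemma~\ref{LemFree}.

The second comes from a K3 involution fixing eight rational curves, and $M=U^{\oplus2}\oplus E_8\oplus D_4^{\oplus2}$. If $\dv(v)=1$, then $b(g,v)=h_8(n)$. If $\dv(v)=2$, the proof of \eqref{EqUp} applies with $c=8$. The anti-invariant lattice of $g_u$ is $U(2)^{\oplus2}\oplus\langle-2\rangle\simeq T_3$, and two applications of Corollary~\ref{CorMonotone} lead from it to $T_1$. By Proposition~\ref{PropCount},
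\[
b(g,v)\leq h_9(n)+1+h_8(n-1)\leq h_9(n)+h_{10}(n-1)=h_{10}(n).\qedhere
\]
\end{proof}

\section{Involutions of odd type}\label{SecOdd}

We now turn to odd types, and finish the proof of Theorem~\ref{ThmHarnack}. Many of them reduce to even types by Corollary~\ref{CorMonotone}. For the others we need an inequality in the opposite direction.

\begin{proposition}\label{PropOddRec}
Let $(g,v)$ be an odd type with $n\geq3$ and $\rk T\leq19$, and let $u$ satisfy \eqref{EqRoot}. Then
\[
b(g,v)\leq b(g_u,v)+b(g_u,v-u).
\]
\end{proposition}

\begin{proof}
We use the notation of \S\ref{SecWall}. The Hodge isometry $-g_u$ fixes $v$, $u$ and $T$, and negates $y$. So it reverses the orientation and conjugates the central charge of $\sigma_0$. Its composition with the action of the derived dual preserves the orientation, and hence lifts to an equivalence respecting $\Stab^\dagger$ \cite{HS}, \cite[\S2]{BM2}. After a deck transformation, we get an anti-autoequivalence $\Phi$ which lifts $-g_u$ and sends $\sigma_0$-stable objects of phase $\phi$ to $\sigma_0$-stable objects of phase $-\phi$. In particular $\Phi(B)\simeq B$, and $\Phi$ acts on each $Y_k$.

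For $E\in X$ as in \eqref{EqExt}, we have $\Hom(B,E)=K^\vee$ and $\Ext^1(B,E)=K^\perp\subset W^\vee$. So the spherical twist of $E$ is the tautological extension
\[
0\to E_0\to\ST_B(E)\to K^\perp\otimes B\to0 .
\]
It follows that $\Phi\circ\ST_B$ is an automorphism of $X$. It acts on $H^2$ by $\pm g$ and preserves the positive cone, so it is $\iota$. Over a fixed point of $Y_k$, it acts on $\Gr(k,W)$ by $K\mapsto\Phi(K^\perp)$. This map pulls the tautological subbundle back to the dual of the quotient bundle, so it is not the identity when $k\geq2$.

By Lemma~\ref{LemContracted}, the components of $X^\iota$ therefore correspond to the vertices and to the components of $Y_1^\iota$ which are not edges. The number of vertices is at most $b_0(\Gamma)$ plus the number of edges. With \eqref{EqWall}, this gives
\[
b(g,v)\leq b(g_u,v)+b_0(Y_1^\iota).
\]

The complement of $Y_1$ in $X'$ has codimension at least three. So $\Phi$ defines a birational involution of $X'$, which acts on $H^2(X',\Z)$ by $g_u$. If $Y_1=X'$, then $b_0(Y_1^\iota)=b(g_u,v-u)$ by definition.

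Otherwise, the involution is regular on $\Xb{}'$, because it fixes the classes which define the contraction. We apply Proposition~\ref{PropGraph} to $\Xb{}'$, with $e=v-(n-1)u$. This class is primitive of square $-2(n-1)(n-2)$, so $R_e$ is not birational by Theorem~\ref{ThmTorelli}(3). The smooth locus of $\Xb{}'$ is $Y_1$, and there are no edges. Again $b_0(Y_1^\iota)=b(g_u,v-u)$.
\end{proof}

\begin{lemma}\label{LemLattice}
Let $(g,v)$ be an odd type with $\rk N\geq5$ and $a<\rk N$.
\begin{enumerate}
\item If $\dv(v)=2$, then $T$ contains a root of divisibility $1$ in $N$.
\item If $\dv(v)=1$, then $N$ contains an isotropic $f$ with $(f,v)\in\{1,2\}$. If $\delta=1$, we can take $(f,v)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isotropic $f$ with $(f,v)=m$ is equivalent to a vector $e=v^2f-mv\in T$ with $e^2=-m^2v^2$ and $e\equiv-mv\pmod{v^2N}$. By Theorem~\ref{ThmApprox}, both statements can therefore be checked over the rings $\Z_p$.

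Let $p$ be odd. If $v^2$ is a unit, then $T\otimes\Z_p$ is unimodular and represents everything. Otherwise $v$ is a primitive vector of a hyperbolic plane, whose complement is unimodular of rank at least three. In both cases the required vectors exist. From now on we work over $\Z_2$.

(1) Write $N=P\oplus P^\perp$ with $P$ a unimodular plane. The component of $v$ in $P$ is divisible by $2$, so its component in $P^\perp$ is primitive. Hence there is $y\in P^\perp$ with $(y,v)=2$. The vectors $x-\frac12(x,v)y$, for $x\in P$, form an even unimodular plane in $T$. Any root of this plane will do.

(2) Choose $x$ with $(x,v)=1$. The plane $P=\langle v,x\rangle$ is unimodular. Suppose that $P^\perp$ contains a vector of square $2$ modulo $4$, as it does when $\delta=1$. Adding it to $x$ if necessary, we get $x^2\equiv0\pmod4$. Then $\det P\equiv-1\pmod8$, so $P\simeq U$, and $v$ pairs to a unit with one of the two isotropic generators. If there is no such vector, then $P^\perp(\frac12)$ is even unimodular of rank at least three. So $P^\perp$ contains $U(2)$, and hence a vector $y$ with $y^2=-4x^2$. We take $f=2x+y$.
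\end{proof}

\begin{proposition}\label{PropOddBound}
Let $(g,v)$ be an odd type with $n\geq3$ and $N\simeq N_d$ or $N'_d$, where $0\leq d\leq9$. Then $b(g,v)<h_{10}(n)$.
\end{proposition}

\begin{proof}
Let $\mu(n)$ be the largest value of $b$ on the odd types with $N\simeq N_d$ or $N_d'$ and $1\leq d\leq9$. When $n=2$ every involution also has an even type, so $\mu(2)\leq56$ by Proposition~\ref{PropEvenBound}. We claim that
\begin{equation}\label{EqMu}
\mu(n)\leq\beta_9(n)+\mu(n-1)\qquad(n\geq3).
\end{equation}

\textbf{Step 1:} $N\simeq N'_d$ with $d\geq1$. If $\dv(v)=1$, Lemmas~\ref{LemLattice}(2) and~\ref{LemHilb} give $b(g,v)=\beta_{10-d}(n)\leq\beta_9(n)$. If $\dv(v)=2$, take the root provided by Lemma~\ref{LemLattice}(1). Its complement in $N$ has signature $(3,d)$, $a=3+d$ and $\delta=1$, so it is $N_d$. By Corollary~\ref{CorMonotone}, we are reduced to the next step.

\textbf{Step 2:} $N\simeq N_d$ with $d\geq1$. Let $e_1,e_2,\dots$ be the standard basis, the first three vectors being positive. We choose a vector $t$ of square $2$ as follows.
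\begin{itemize}
\item If $v\equiv e_i\pmod2$ for some $i\leq3$, say $i=1$, put $t=e_1+e_2+e_4$.
\item Otherwise, if the $i$-th coordinate of $v$ is odd for some $i\leq3$, put $t=e_i$.
\item Otherwise the $i$-th coordinate is odd for some $i\geq4$, and we put $t=e_1+e_2+e_i$.
\end{itemize}
In each case $(t,v)/2$ is odd, $t\not\equiv v\pmod 2$, and $t^\perp\simeq T_d$.

Embed $N=\Z t\oplus T_d$ into $N'_d=U\oplus T_d$ by sending $t$ to $f_1+f_2$, where $f_1,f_2$ is the standard basis of $U$. The lattice $N'_d$ embeds primitively in $\Lambda$, and the primitive embedding of $N$ in $\Lambda$ is unique up to isometry. So we may assume that $N\subset N'_d\subset\Lambda$. Then $u=f_1-f_2$ satisfies \eqref{EqRoot}, and the anti-invariant lattice of $g_u$ is $N_d'$. In it $v$ has divisibility $1$, because $(v,f_1)=(t,v)/2$. Proposition~\ref{PropOddRec} and the first case of Step~1 give $b(g,v)\leq\beta_9(n)+\mu(n-1)$. This proves \eqref{EqMu}.

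\textbf{Step 3:} $d=0$. We have $N\oplus\langle-2\rangle\simeq N_1$ or $N_1'$. As in Step 2, this lattice embeds primitively in $\Lambda$, compatibly with $N$. A generator $u$ of the last summand satisfies \eqref{EqRoot}, and Proposition~\ref{PropOddRec} gives
\[
b(g,v)\leq\mu(n)+\mu(n-1).
\]

This last bound thus holds for all $d$. We have $\beta_9(3)=93$, $\beta_9(4)=163$ and $\beta_9(n)\leq256$. By \eqref{EqMu}, we get the estimates $205<h_{10}(3)=230$ for $n=3$ and $461<h_{10}(4)=771$ for $n=4$. At each further step the estimate grows by at most $512$, whereas $h_{10}$ grows by at least $h_9(5)=1461$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHarnack}]
For the upper bound, Proposition~\ref{PropEvenBound} leaves the odd types with $n\geq3$. By Corollary~\ref{CorMonotone} and induction on $\rk T$, we may assume that $T$ has no root and that $N$ has no isotropic $f$ with $(f,v)\in\{1,2\}$.

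If $a<\rk N$, Lemma~\ref{LemLattice} forces $\rk N\leq4$, and the only such lattice is $N'_0$. If $a=\rk N$, then $\rk N\leq12$ and $N(\frac12)$ is unimodular. It cannot be even, since Eichler's criterion would then give an isotropic $f$ with $(f,v)=2$. So $N\simeq N_d$ with $d\leq9$. In both cases Proposition~\ref{PropOddBound} applies.

For sharpness, let $(S,j)$ be as in Theorem~\ref{ThmTen}, and let $r_1,r_2\in\NS(S)$ be the classes in its proof. The natural involution of $S^{[n]}$ has $h_{10}(n)$ fixed components. If $n=4k-1$, the vector
\[
v=(2,\ r_1+r_2,\ -2k)
\]
is primitive, of square $2n-2$ and of divisibility $2$. So the involution of $M_\sigma(v)$ has $h_{10}(n)+1$ fixed components.

In both examples, the real and imaginary parts of the symplectic form span the rational plane $T\otimes\mathbb R$. Scale the form so that its real part has integral class, and choose an invariant hyperk\"ahler metric. In the rotated complex structure whose K\"ahler form is a multiple of this real part, the manifold is projective and the involution is antiholomorphic.
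\end{proof}

\section{Some examples}

\subsection{Fourfolds}

For $n=2$ the two parities describe the same involutions, which gives an independent check on the term $z$ in Proposition~\ref{PropEvenRec}. Take the odd type of Lemma~\ref{LemHilb} attached to the K3 involution with anti-invariant lattice $T_1$. It has $\beta_9(2)=37$ fixed components. Viewed as an even type, it has $T\simeq T_2$ and $\dv(v)=2$. The proof of Proposition~\ref{PropCount} computes the same number from a different degeneration, as $46-10+1$. The last term comes from the elliptic curve fixed in the K3 surface $X'$.

\subsection{Polarizations of square two}

Let the invariant lattice of $\iota$ be spanned by a class $\lambda$ of square $2$ whose divisibility in $H^2(X,\Z)$ is $1$. Take the odd type, so that $M=\Z\lambda$. Then $v-\lambda\notin2\Lambda$, so $\dv(v)=1$. By Eichler's criterion, Lemma~\ref{LemHilb} applies, with $S$ a double plane. The graph $\Gamma$ is a path, and the fixed locus has $\beta_1(n)=1$ component. This recovers the divisibility one case of the main theorem of \cite{FMOS}.

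\subsection{Sixfolds}

For $n=3$ and a generic polarization $H$, the moduli space $M_H(2,r_1+r_2,-2)$ on the surface of Theorem~\ref{ThmTen} has $231$ fixed components. Exactly one of them has label $0$. It is a threefold with numerically trivial canonical class and a connected \'etale double cover. By contrast, a natural involution of a Hilbert scheme of three points has at most $230$ fixed components.

Our reductions rely on reflections in roots, which have no counterpart for generalized Kummer varieties. This leaves the following problem.

\begin{question}
What is the sharp bound for the number of components of the real locus in the other known deformation types?
\end{question}

\end{document}
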